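\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CMV}{\ensuremath{\mathsf{CMV}^{+}}}
\newcommand{\enc}[1]{\llbracket #1 \rrbracket}
\newcommand{\step}{\longmapsto}
\newcommand{\steps}{\Longmapsto}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\barbs}{\operatorname{barbs}}
\newcommand{\fn}{\operatorname{fn}}
\newcommand{\wb}[1]{{\Downarrow_{#1}}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\un}{\mathsf{un}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\ok}{\checkmark}
\newcommand{\vasymp}{\rotatebox[origin=c]{90}{$\asymp$}}

\title{On the Separation of Mixed Sessions from the Pi-Calculus}
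\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed sessions (\CMV) extend binary session types by a choice between inputs and
outputs. Peters and Yoshida proved that there is nevertheless no good encoding of
the $\pi$-calculus into \CMV, once by leader election and once by a
synchronisation pattern. We give a proof of a few lines: a $\pi$-process can lose
a barb, a process of \CMV{} cannot, and no operationally corresponding,
barb-sensitive encoding can bridge this difference. Compositionality, name
invariance, divergence reflection, and preservation of distributability are not
needed. Two supplements treat the variant of the theorem in which success replaces
barbs, and the specific role of mixed choice.
\end{abstract}

\section{Introduction}

Palamidessi \cite{Pal03} showed that \emph{mixed choice}, a choice that offers
inputs and outputs together, lets the $\pi$-calculus break symmetries that its
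asynchronous fragment cannot break. Results of this kind are now usually stated as
the absence of a \emph{good encoding}, that is, of a translation that meets a list
of criteria going back to Gorla \cite{Gor10}. The fewer criteria such a
\emph{separation result} uses, the stronger it is.

Casal, Mordido, and Vasconcelos \cite{CMV22} brought mixed choice to binary
session types. Their calculus of \emph{mixed sessions} is called \CMV. The main
theorem of Peters and Yoshida \cite{PY22,PY24} states that the $\pi$-calculus has
no good encoding into \CMV. They prove it twice. The first proof builds a
symmetric electoral system with five nodes, excludes such systems from \CMV{} by
means of hypergraph automorphisms and a confluence lemma, and transfers the system
along the encoding. The second excludes the synchronisation pattern $\star$ of
\cite{PNG13} from \CMV{} and then analyses how an encoding would have to split the
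conflicts of this pattern. Both rely on preservation of distributability.

We show that none of this is needed for the theorem. In \CMV{} communication
happens only on restricted endpoints, so a choice on a free endpoint stays
forever. The $\pi$-process $\overline{a} \mid a$, on the other hand, has barbs and
can always get rid of them. Its translation would have to do the same.

We carry out this argument in \S~\ref{sec:barbs}. That section is the entire proof
of the theorem, for the definitions of \cite{PY22} and with only three of their
seven criteria. The remaining sections are supplements. Peters and Yoshida also
claim their result for success-sensitive encodings, and we prove this variant in
\S~\ref{sec:success}. The counterexamples of \S~\ref{sec:barbs} and
\S~\ref{sec:success} contain no mixed choice. This strengthens the theorem, but it
also shows that the absence of a good encoding does not by itself point to the
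choice operator as the cause. In \S~\ref{sec:symmetry} we therefore isolate the
weakness of choice in \CMV, using a ring of three nodes.

\section{Technical Preliminaries: Calculi and Criteria}
\label{sec:prelim}

All definitions in this section are those of \cite{PY22}. We include the
qualifiers of choices, which are spelled out in the technical report
\cite{PY22TR}.

\subsection{The Pi-Calculus and Mixed Sessions}

Let $a,b,x,y,z,\ldots$ range over a countably infinite set of names and $l$ over
labels. A value $v$ is a name, $\true$, $\false$, or the unit value. Processes are
given by:
\begin{align*}
\pi:\quad & P ::= \textstyle\sum_{i\in I}\alpha_i.P_i \;\;\big|\;\; P\mid P
   \;\;\big|\;\; (\nu x)P \;\;\big|\;\; {!P}
 && \alpha ::= y(x) \;\;\big|\;\; \overline{y}z \;\;\big|\;\; \tau\\
\CMV:\quad & P ::= q\,y\textstyle\sum_{i\in I}M_i \;\;\big|\;\; P\mid P
   \;\;\big|\;\; (\nu yz)P \;\;\big|\;\; \ite{v}{P}{P} \;\;\big|\;\; \nil
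 && M ::= l!v.P \;\;\big|\;\; l?x.P
\end{align*}
Here $q\in\{\lin,\un\}$, and an empty choice is identified with $\nil$. The
restriction $(\nu yz)$ binds the two \emph{endpoints} $y\neq z$ of a
\emph{channel}. Inputs and $(\nu x)$ bind $x$, and $\fn(P)$ is the set of free
names of $P$. A substitution $\sigma$ is a finite map from names to names, and
$P\sigma$ is its capture-avoiding application. In the $\pi$-calculus,
$\overline{a}$ abbreviates $\overline{a}a.\nil$, and $a.P$ abbreviates $a(x).P$
with $x\notin\fn(P)$. We drop trailing occurrences of $\nil$.

Structural congruence $\equiv$ is generated by $\alpha$-conversion, the
commutative monoid laws for $\mid$ and $\nil$, the exchange of adjacent
restrictions, and the laws $(\nu\hat{x})\nil\equiv\nil$ and
$P\mid(\nu\hat{x})Q\equiv(\nu\hat{x})(P\mid Q)$ if no name in $\hat{x}$ is free in
$P$. The $\pi$-calculus adds ${!P}\equiv P\mid{!P}$, and \CMV{} adds
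$(\nu yz)P\equiv(\nu zy)P$.

The reduction axioms of the $\pi$-calculus are
$(\overline{y}z.P+M)\mid(y(x).Q+N)\step P\mid Q\{z/x\}$ and $\tau.P+M\step P$.
Those of \CMV{} are
\begin{gather}
\ite{\true}{P}{Q}\step P \qquad\qquad \ite{\false}{P}{Q}\step Q
   \tag{If}\label{eq:if}\\
(\nu yz)\big(q\,y\,(l!v.P+M)\mid q'\,z\,(l?x.Q+N)\mid R\big)
   \step(\nu yz)\big(P\mid Q\{v/x\}\mid K\mid R\big)
   \tag{Com}\label{eq:com}
\end{gather}
where $K$ is the parallel composition of those of the two choices whose qualifier
is $\un$. In both calculi $\step$ is closed under parallel composition,
restriction, and $\equiv$. Its reflexive and transitive closure is $\steps$. A
process without a step is \emph{stuck}.

A $\pi$-process has the \emph{barb} $y$ (or $\overline{y}$) if it has an unguarded
input (or output) on the free name $y$. A process of \CMV{} has the barb $y$ if it
has an unguarded choice on the free endpoint $y$. Explicitly:
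\begin{align*}
\barbs\big(q\,y\textstyle\sum_{i\in I} M_i\big)&=\{y\} &
\barbs(P\mid Q)&=\barbs(P)\cup\barbs(Q)\\
\barbs(\nil)=\barbs(\ite{v}{P}{Q})&=\emptyset &
\barbs\big((\nu yz)P\big)&=\barbs(P)\setminus\{y,z\}
\end{align*}
We write $P\wb{\beta}$ if $P\steps P'$ for some $P'$ with the barb $\beta$.

The type system of \cite{CMV22} selects a subset of these processes and leaves
their reductions unchanged. We never use it, so our results hold for the typed and
the untyped calculus.

\subsection{Good Encodings}

An encoding $\enc{\cdot}$ maps source processes to target processes. It comes with
an equivalence $\asymp$ on the target that is a barb respecting weak reduction
bisimulation. This means that $P\asymp Q$ implies:
\begin{itemize}
\item if $Q\steps Q'$, then $P\steps P'$ for some $P'\asymp Q'$, and vice versa;
\item $P\wb{\beta}$ iff $Q\wb{\beta}$, for all $\beta$.
\end{itemize}
A process is \emph{distributable} into $P_1,\ldots,P_n$ if it is structurally
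congruent to $P_1\mid\ldots\mid P_n$ under zero or more restrictions.

\begin{definition}[Good Encoding]\label{def:good}
An encoding is \emph{good} if the following hold for all source terms $S$.
\begin{description}
\item[Operational completeness:] If $S\steps S'$, then $\enc{S}\steps U$ for some
  $U\asymp\enc{S'}$.
\item[Operational soundness:] If $\enc{S}\steps T$, then there are $S'$ and $T'$
  with $S\steps S'$ and $T\steps T'\asymp\enc{S'}$.
\item[Barb-sensitiveness:] $S\wb{y}$ iff $\enc{S}\wb{y}$, for all barbs $y$.
\item[Compositionality:] Each operator is translated by a context applied to the
  translations of its arguments.
\item[Name invariance:] $\enc{S\sigma}\asymp\enc{S}\sigma$ for all substitutions
  $\sigma$.
\item[Divergence reflection:] If $\enc{S}$ has an infinite execution, then so has
  $S$.
\item[Preservation of distributability:] If $S$ is distributable into
  $S_1,\ldots,S_n$, then $\enc{S}$ is distributable into some $T_1,\ldots,T_n$
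  with $T_i\asymp\enc{S_i}$ for all $i$.
\end{description}
\end{definition}

\section{Separating Mixed Sessions and the Pi-Calculus via Persistence}
\label{sec:barbs}

Our distinguishing feature is the ability to lose a barb. The $\pi$-calculus has
this ability.

\begin{example}[Losing a Barb]\label{ex:lose}
The process $S=\overline{a}\mid a$ has the barb $a$, and $S\step\nil$. If
$S\steps S'$, then $S'\equiv S$ or $S'\equiv\nil$. In either case $S'\steps S''$
for some $S''\equiv\nil$, and such an $S''$ reaches no barb. \qed
\end{example}

Mixed sessions do not have it.

\begin{lemma}[Persistence]\label{lem:persist}
If $T\step T'$ in \CMV, then $\barbs(T)\subseteq\barbs(T')$.
\end{lemma}

\begin{proof}
The left-hand sides of \eqref{eq:if} have no barbs. The left-hand side of
\eqref{eq:com} has the barbs $\barbs(R)\setminus\{y,z\}$, and these are barbs of
the right-hand side. The inclusion is preserved by parallel composition and
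restriction. Finally, no law of $\equiv$ changes the set of barbs; for scope
extrusion this follows from $\barbs(P)\subseteq\fn(P)$.
\end{proof}

\begin{theorem}[Separation via Persistence]\label{thm:main}
No encoding from the $\pi$-calculus into \CMV{} is operationally complete,
operationally sound, and barb-sensitive. In particular, there is no good encoding
from the $\pi$-calculus into \CMV.
\end{theorem}

\begin{proof}
Suppose that $\enc{\cdot}$ is such an encoding, and let $S=\overline{a}\mid a$. By
barb-sensitiveness, $\enc{S}\steps T$ for some $T$ with the barb $a$. Soundness
gives $S\steps S'$ and $T\steps T'\asymp\enc{S'}$. By Example~\ref{ex:lose},
$S'\steps S''\equiv\nil$, so completeness gives
$\enc{S'}\steps U\asymp\enc{S''}$. Since $\asymp$ is a bisimulation,
$T'\steps T''\asymp U$ for some $T''$:
\[
\begin{array}{ccccccccc}
\enc{S}&\steps&T&\steps&T'&\steps&T''&&\\
&&&&\vasymp&&\vasymp&&\\
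&&&&\enc{S'}&\steps&U&\asymp&\enc{S''}
\end{array}
\]
By Lemma~\ref{lem:persist}, $T''$ still has the barb $a$. As $\asymp$ respects
barbs, $\enc{S''}\wb{a}$. Barb-sensitiveness yields $S''\wb{a}$, which contradicts
$S''\equiv\nil$.
\end{proof}

The counterexample has no proper choice and no continuation after its output, so
the theorem holds even if the source is the asynchronous $\pi$-calculus without
choice. It is also irrelevant how source barbs are matched with target barbs. The
proof only needs some barb that $\enc{S}$ reaches and that the translations of
terms congruent to $\nil$ do not reach.

\section{Separating Mixed Sessions and the Pi-Calculus via Success}
\label{sec:success}

Gorla \cite{Gor10} observes success instead of barbs. Both calculi then get a
constant $\ok$, and $P\wb{\ok}$ means that $P$ reduces to a process with an
unguarded $\ok$. An encoding is \emph{success-sensitive} if $S\wb{\ok}$ iff
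$\enc{S}\wb{\ok}$ for all $S$, and $\asymp$ has to respect $\wb{\ok}$ in place of
barbs. Since success cannot be lost in either calculus, this variant needs another
argument.

We use the usual standard forms (cf.\ \cite{Mil99}). Call choices, conditionals,
and $\ok$ \emph{components}. By scope extrusion, every process of \CMV{} is
congruent to some
\[ (\nu C)(G_1\mid\ldots\mid G_m), \]
where the $G_j$ are components and $(\nu C)$ restricts a finite set $C$ of
pairwise disjoint channels. The laws of $\equiv$ in \CMV{} only reorder the
components, rewrite their subterms, rename bound names, and add or remove unused
channels. Hence $m$ is determined by the process. Moreover, up to $\equiv$, its
steps are exactly the following: one $G_j$ reduces by \eqref{eq:if}, or two
choices $G_j$ and $G_k$ on the two endpoints of a channel in $C$ reduce by
\eqref{eq:com}.

\begin{lemma}[Substitution]\label{lem:subst}
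For all $T$ in \CMV{} and all substitutions $\sigma$, if $T\sigma\wb{\ok}$ then
$T\wb{\ok}$.
\end{lemma}

\begin{proof}
Take a standard form of $T$ whose bound names do not occur in $\sigma$. Then
$(\nu C)(G_1\sigma\mid\ldots\mid G_m\sigma)$ is a standard form of $T\sigma$. A
component $G_j\sigma$ is a choice on an endpoint in $C$ only if $G_j$ is a choice
on that endpoint. Also, $\sigma$ changes neither labels nor the signs $!$ and $?$,
and it turns no name into $\true$ or $\false$. So for every step $T\sigma\step U$
the same components give a step $T\step T'$ with $T'\sigma\equiv U$. Finally,
$T\sigma$ has an unguarded $\ok$ iff $T$ has one. The claim follows by induction
on the number of steps to success.
\end{proof}

\begin{theorem}[Separation via Success]\label{thm:success}
A success-sensitive encoding from the $\pi$-calculus into \CMV{} is neither name
invariant nor distributability preserving.
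\end{theorem}

\begin{proof}
Assume name invariance, and let $S=\overline{a}\mid b.\ok$ with $a\neq b$ and
$\sigma=\{a/b\}$. Then $S\sigma\wb{\ok}$, so $\enc{S\sigma}\wb{\ok}$, and so
$\enc{S}\sigma\wb{\ok}$. By Lemma~\ref{lem:subst}, $\enc{S}\wb{\ok}$, and
therefore $S\wb{\ok}$. But $S$ is stuck and its $\ok$ is guarded.

Assume instead that distributability is preserved. Let $S={!\ok}$, and let $m$ be
the number of components of $\enc{S}$. The term $S$ is distributable into $m+1$
copies of $\ok$ and one copy of $S$. So $\enc{S}$ is distributable into $m+2$
parts that all reach success. Each of them contains a component, since otherwise
it would be congruent to $\nil$. This gives $m\geq m+2$.
\end{proof}

Either half excludes a good encoding. The first half is unaffected if the
substitution applied to $\enc{S}$ is adjusted by a renaming policy as in
\cite{Gor10}, so it also excludes encodings that are valid in the sense of Gorla.
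The second half applies even if name invariance is required only for bijections.

\section{Mixed Choice and Symmetry}
\label{sec:symmetry}

To see what choice in \CMV{} lacks, we turn to a source term that communicates
only on restricted names and never loses a barb. The method is that of
\cite{Pal03}, as adapted to \CMV{} in \cite{PY22}. It needs only three nodes and
one round. Indices are taken modulo~$3$, and $o_0,o_1,o_2$ are fixed distinct
names.

\begin{example}[Election in a Triangle]\label{ex:ring}
Let $S^{\triangle}=(\nu a_0)(\nu a_1)(\nu a_2)(S_0\mid S_1\mid S_2)$ with
$S_i=\overline{a_i}+a_{i+1}.\overline{o_i}$. A step consumes two of the three
mixed choices. It leads to a stuck term whose only barb is $\overline{o_i}$, where
$S_i$ was the receiver. \qed
\end{example}

\begin{definition}[Symmetric Process]
A process $W$ of \CMV{} is \emph{symmetric} if
$W\equiv(\nu C)(T\mid T\sigma\mid T\sigma^2)$, where no $o_i$ occurs in $C$ and
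$\sigma$ is a substitution with $\sigma^3=\mathrm{id}$ that maps each $o_i$ to
$o_{i+1}$ and each channel in $C$ to a channel in $C$.
\end{definition}

The barbs of such a $W$ are closed under $\sigma$. Thus they include all or none
of $o_0,o_1,o_2$.

\begin{lemma}[Keeping Symmetry]\label{lem:sym}
A symmetric process that is not stuck reduces in three steps to a symmetric
process.
\end{lemma}

\begin{proof}
Bring $T$ into standard form. For each of its channels, extrude the three copies
under fresh names, add them to $C$, and let $\sigma$ rotate them. We may thus
assume $T=G_1\mid\ldots\mid G_m$, so that the components of the process are the
$G_j\sigma^i$.

No step uses two copies of the same $G_j$. Indeed, as a choice lies on a single
endpoint, the channel of such a step would have the form $\{x,\sigma(x)\}$. Its
image $\{\sigma(x),\sigma^2(x)\}$ is a channel in $C$ that meets it, and so equals
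it. Then $\sigma^2(x)=x$, and $\sigma^3=\mathrm{id}$ gives $\sigma(x)=x$. But the
endpoints of a channel are distinct.

Now take any step, and let $D$ be the process by which it replaces the components
that it uses. This step and its images under $\sigma$ and $\sigma^2$ use pairwise
disjoint sets of components, so they can be performed one after the other. The
result is congruent to $(\nu C)(T'\mid T'\sigma\mid T'\sigma^2)$, where $T'$
consists of $D$ and those $G_j$ of which the step uses no copy.
\end{proof}

\begin{theorem}[Separation via Symmetry]\label{thm:sym}
Let $\enc{\cdot}$ be an operationally complete, operationally sound, and
divergence reflecting encoding from the $\pi$-calculus into \CMV{} such that
$S\wb{\overline{o_i}}$ iff $\enc{S}\wb{o_i}$ for all $S$ and $i$. Then
$\enc{S^{\triangle}}$ is not symmetric. This holds even if barbs other than
$o_0,o_1,o_2$ are ignored by $\asymp$.
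\end{theorem}

\begin{proof}
Suppose that $\enc{S^{\triangle}}$ is symmetric. It has no infinite execution, so
by Lemma~\ref{lem:sym} it reduces to a stuck symmetric $W$. By soundness,
$W\asymp\enc{S'}$ for some $S'$ with $S^{\triangle}\steps S'$. By
Example~\ref{ex:ring}, $S'\steps S''$ for some $S''$ that reaches exactly one
$\overline{o_i}$. By completeness, $\enc{S'}\steps U\asymp\enc{S''}$, and
$W\asymp U$ because $W$ is stuck. So $W$ has exactly one of the barbs
$o_0,o_1,o_2$, which contradicts its symmetry.
\end{proof}

An encoding does make $\enc{S^{\triangle}}$ symmetric if it assigns a pair of
endpoints to each name (with $o_i$ assigned to $o_i$), translates restriction into
the restriction of this pair, is homomorphic for $\mid$, and commutes with
permutations of names. This is Palamidessi's notion of uniformity, adapted to
endpoints.

In \cite{PY22} the nodes of a symmetric network only have to be bisimilar to the
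renamed copies of each other. We insist on $\equiv$ because weak barbed reduction
bisimilarity is too coarse for this purpose. Let
$P_i=\lin\,x_i\,(l!\true.Q_i)\mid\lin\,y_i\,(l?z.\nil)$ with
$Q_0=\lin\,o_0\,(l!\true.\nil)$ and $Q_1=Q_2=\nil$, and let $\sigma$ rotate the
indices of names. Each $P_i$ is stuck and has the barbs $x_i$ and $y_i$, so
$P_{i+1}$ is bisimilar to $P_i\sigma$. Yet every maximal execution of
$(\nu x_0y_0)(\nu x_1y_1)(\nu x_2y_2)(P_0\mid P_1\mid P_2)$ ends with the single
barb $o_0$. Theorems~\ref{thm:main} and~\ref{thm:success} do not depend on any
notion of symmetry.

\section{Related Work and Outlook}

\subsection{Related Work}

The separation of \CMV{} from the $\pi$-calculus is due to Peters and Yoshida
\cite{PY22}. Their technical report \cite{PY22TR} and journal article \cite{PY24}
use the same two methods, and we know of no other proof. In \cite{PY24b} they go
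on to compare multiparty session calculi with mixed choice. The other result of
\cite{PY22}, the soundness of an encoding of \CMV{} into sessions without mixed
choice, is not treated here.

The fact behind Lemma~\ref{lem:persist} is mentioned in \cite[\S~3]{PY22}, where
it ensures that the announcement of a leader is permanent. Our contribution is the
observation that it already implies the theorem. Persistence has been used to
separate calculi before: Palamidessi, Saraswat, Valencia, and Victor \cite{PSVV06}
compare linear and persistent fragments of the asynchronous $\pi$-calculus. Peters
and van Glabbeek \cite{PG15} show that operational correspondence and
barb-sensitiveness relate source terms to their translations by coupled
similarity. The diagram in the proof of Theorem~\ref{thm:main} can be read as one
instance of this coupling, derived by hand.

Substitutions that identify names and thereby enable a step are a known tool from
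work on the match prefix \cite{CM03,PYN14}. The first half of
Theorem~\ref{thm:success} applies this tool to a target in which they enable
nothing. The second half compares degrees of distributability in the spirit of
\cite{PNG13}. The idea of restoring symmetry after each step in
\S~\ref{sec:symmetry} comes from \cite{Pal03} (see also \cite{PN16}), and the
role of an odd number of nodes in \CMV{} was identified in \cite{PY22}.

\subsection{Summary and Outlook}

There is no good encoding from the $\pi$-calculus into \CMV, because barbs in
\CMV{} are persistent. With success in place of barbs, the reason is that
identifying free names enables no step. Both facts come from rule \eqref{eq:com},
which requires the communicating endpoints to be restricted. The limitation of the
choice operator is a separate matter: a choice lies on one endpoint, and so cannot
break a symmetry of order three.

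This suggests comparing choice operators across the two kinds of calculi with
criteria that allow an outer context to connect the free endpoints of a
translation. Theorem~\ref{thm:sym} is a result of this kind for encodings that
preserve symmetry. It would be interesting to know how far this hypothesis can be
weakened.

\end{document}
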